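\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title[Operators on subspaces]{Operators on subspaces of Banach spaces with an unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Banach space with an unconditional basis has a subspace carrying a bounded projection which is not the sum of a strictly singular operator and the restriction of a diagonal one. This was known for Gowers' unconditional space. It settles negatively the question, left open by Manoussakis and Pelczar-Barwacz, whether some space has the hereditary ``diagonal + strictly singular'' property. If the basis is tight by support, such a projection exists inside every subspace containing $\ell_1^n$'s uniformly. This localization fails without tightness: we construct a reflexive space $X$ with an unconditional basis and a block subspace $E$ such that every operator from a subspace of $E$ into $E$ agrees, modulo a strictly singular operator, with a diagonal operator on $X$.
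\end{abstract}

\maketitle

A Banach space can have very few operators, even when all its subspaces are taken into account. On subspaces of the space of W.T.~Gowers and B.~Maurey \cite{GM1} every operator is scalar plus strictly singular. P.~Wang and Z.~Zhu \cite{WZ} recently obtained a reflexive space in which every operator from a subspace into the space is even scalar plus compact. In the presence of an unconditional basis the role of scalars is played by diagonal operators. Every operator on Gowers' unconditional space $X_U$ \cite{G1} is diagonal plus strictly singular \cite{GM2}; see \cite{ABR,AA} for other spaces of this kind.

Let $X$ have an unconditional basis and let $W$ be a subspace of $X$. We say that an operator $T:W\to X$ is \emph{of the form $D+S$} if $T-D|_W$ is strictly singular for some bounded diagonal operator $D$ on $X$. The space has the \emph{hereditary ``diagonal + strictly singular'' property} if this holds for all $W$ and $T$. The basis must then be \emph{tight by support} \cite{FR1}, which means that disjointly supported subspaces are never isomorphic. Gowers asked about the converse, in general and for $X_U$ \cite[Problems 5.12, 5.13]{G2}. A.~Manoussakis and A.~Pelczar-Barwacz \cite[Theorems 2.6, 2.10]{MP} found, inside every subspace of $X_U$, a projection which is not of the form $D+S$. Their proof depends on the spreading models and the special functionals of $X_U$, and they left open whether some other space has the hereditary property. There are partial results in the positive direction. All operators on block subspaces of $X_U$ are of the form $D+S$ \cite[Proposition 2.11]{MP}, and the operators on any subspace of a tight by support space commute modulo strictly singular ones \cite[Theorem 6.7]{Wu}.

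We show that no space has the hereditary property: every space with an unconditional basis has a subspace with a projection which is not of the form $D+S$ (Theorem \ref{main}). If the basis is tight by support, the projection can be found inside any subspace that contains $\ell_1^n$'s uniformly (Theorem \ref{local}). This includes all subspaces of $X_U$. As in \cite[Lemma 1.7]{MP}, we look for a direct sum whose summands cannot be separated by a partition of the basis. We obtain it from a finite-dimensional configuration, using no particular formula for the norm. Unlike those of \cite{MP}, our summands need not be block subspaces.

It is then natural to ask whether such a projection exists inside \emph{every} subspace of \emph{every} space with an unconditional basis. The answer is negative (Theorem \ref{example}), and the example shows that tightness cannot be dropped from Theorem \ref{local}. Thus the hereditary property can hold for a block subspace with respect to the basis of the ambient space, although it never holds with respect to its own basis.

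\

Scalars are real or complex, and operators are bounded. Spaces and subspaces are closed and infinite-dimensional unless stated otherwise. An operator is strictly singular if it is bounded below on no subspace. Vectors are identified with their coordinate sequences, and moduli, products and minima ($\wedge$) are taken coordinatewise. After renorming, an unconditional basis $(e_i)$ is normalized and $|x|\le|y|$ implies $\|x\|\le\|y\|$. By $P_A$ we denote the restriction to $A\subset\N$. For vectors, or sets of vectors, $x<y$ means that the support of $x$ precedes that of $y$. We use freely the standard facts on bases and lattices from \cite{LT}.

\section{GENERAL CASE}

In this section $X$ is a space with an unconditional basis $(e_i)$. Our tool is a pair of finite-dimensional spaces whose vectors are almost disjoint, although no single partition of $\N$ accounts for this.

\begin{definition}
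Let $0<\e<1$. Finite-dimensional spaces $Y,Z\subset X$ of finitely supported vectors form an $\e$-linked pair if
\begin{enumerate}
\item[(L1)] $\||y|\wedge|z|\|\le\e$ for all $y\in B_Y$ and $z\in B_Z$;
\item[(L2)] for every partition $\N=F\cup G$, either $\|P_Fy\|<\e\|y\|$ for some $y\in Y$, or $\|P_Gz\|<\e\|z\|$ for some $z\in Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{linked}
For each $n$ let $(Y_n,Z_n)$ be a $2^{-n-1}$-linked pair, with $Y_n+Z_n<Y_{n+1}+Z_{n+1}$. Then the closed spans $Y$ of $\bigcup_n Y_n$ and $Z$ of $\bigcup_n Z_n$ form a topological direct sum, and the projection $P$ of $Y\oplus Z$ onto $Y$ along $Z$ is not of the form $D+S$.
\end{lemma}

\begin{proof}
By (L1), $\||y|\wedge|z|\|\le\frac12\max\{\|y\|,\|z\|\}$ for $y\in Y$, $z\in Z$. Both $|y|$ and $|z|$ are at most $|y+z|+|y|\wedge|z|$. Hence $\max\{\|y\|,\|z\|\}\le2\|y+z\|$, and the sum is direct.

Let $D$ be diagonal with entries $(d_i)$, and put $F=\{i:|d_i|>1/2\}$, $G=\N\setminus F$. One of the alternatives in (L2) occurs for infinitely many $n$. If it is the first, the corresponding vectors span a subspace of $Y$ on which $\|P_Fy\|\le\|y\|/2$, and there
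\[
\|(P-D)y\|=\|(I-D)y\|\ge\tfrac12\|P_Gy\|\ge\tfrac14\|y\|.
\]
If it is the second, we get a subspace of $Z$ on which $\|(P-D)z\|=\|Dz\|\ge\frac12\|P_Fz\|\ge\frac14\|z\|$. So $P-D$ is not strictly singular.
\end{proof}

We produce linked pairs in two ways. Both times we add to each spanning vector a small disjointly supported one, which prevents long linear combinations from lying in the unit ball.

\begin{proposition}\label{type}
Suppose that $(e_i)$ is tight by support and that $X$ does not contain $\ell_1^n$'s uniformly. Then for all $0<\e<1$ and $r\in\N$ there is an $\e$-linked pair supported after $r$.
\end{proposition}

\begin{proof}
Put $\eta=\e^2/4$. There is $k_0$ such that any $k_0$ disjointly supported vectors of norm at least $1$ have a sum of norm at least $2$. Otherwise $X$ would contain $\ell_\infty^k$'s, and hence $\ell_1^n$'s, uniformly. Iterating, we find $k$ such that no normalized vector has $k$ disjoint restrictions of norm at least $\eta/2$.

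The sequences $(e_{r+2l})_l$ and $(e_{r+2l+1})_l$ are not equivalent. Call them $(u_l)$ and $(v_l)$, in such an order that the map $u_l\mapsto v_l$ is unbounded. For $a\in c_{00}$ put $\|a\|_u=\|\sum a_lu_l\|$ and $\|a\|_v=\|\sum a_lv_l\|$.

\begin{claim}\label{piece}
There is $a\in c_{00}$ with $\|a\|_u=1$ such that, for every $A\subset\N$, $\|P_Aa\|_v\le1/\eta$ implies $\|P_Aa\|_u<\eta$.
\end{claim}

Proof of Claim \ref{piece}. If not, every $a\ne0$ has a restriction of $u$-norm at least $\eta\|a\|_u$ and $v$-norm at most $\|a\|_u/\eta$. Start with $\|a\|_u=1$ and remove such restrictions from the remainder as long as its $u$-norm exceeds $1/2$. Each removed piece has $u$-norm at least $\eta/2$ and $v$-norm at most $1/\eta$, so the process stops in fewer than $k$ steps. Hence the norm $C_N$ of the map $u_l\mapsto v_l$, $l\le N$, satisfies $C_N\le k/\eta+C_N/2$. Thus $\sup_NC_N<\infty$, a contradiction. The claim is proved.

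Let $x=\sum a_lu_l$ and
\[
Y=\lin\{x\},\qquad Z=\lin\{u_l+\tfrac\e2v_l:\ l\in\supp a\}.
\]
Given a partition $F\cup G$, either $P_Fx=0$, or $P_Gu_l=0$ for some $l\in\supp a$. In the latter case $\|P_G(u_l+\frac\e2v_l)\|\le\e/2$. This gives (L2).

Take $z=\sum b_l(u_l+\frac\e2v_l)\in B_Z$, so that $\|b\|_v\le2/\e$. The set $A=\{l:|b_l|\ge\frac\e2|a_l|\}$ satisfies $\|P_Aa\|_v\le4/\e^2=1/\eta$, whence $\|P_Aa\|_u<\eta$. Therefore $\||x|\wedge|z|\|\le\eta+\e/2\le\e$, which gives (L1).
\end{proof}

\begin{proposition}\label{notype}
Suppose that $(e_i)$ is tight by support. Let $E_0\subset X$ be a linear space of finitely supported vectors which, for all $r,n\in\N$, contains vectors $t_1,\dots,t_n$ supported after $r$ with
\begin{equation}\label{ell1}
\tfrac12\sum|c_i|\le\Big\|\sum c_it_i\Big\|\le\sum|c_i|\quad\text{for all scalars }(c_i).
\end{equation}
Then for all $0<\e<1$ and $r\in\N$ the space $E_0$ contains an $\e$-linked pair supported after $r$.
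\end{proposition}

\begin{proof}
Fix $\eta>0$ and a partition $F\cup G$. By tightness, $P_F$ and $P_G$ are not both bounded below on the vectors of $E_0$ supported after a given place. So one of these vectors, $z$, satisfies $\|z\|=1$ and $\min\{\|P_Fz\|,\|P_Gz\|\}<\eta$. As $z$ is finitely supported, it also works for all $F'$ in a neighbourhood of $F$ in $2^\N$. By compactness we can choose finite sets $\cZ_1<\cZ_2<\dots$ of normalized vectors of $E_0$, supported after $r$, such that for every $i$ and every partition
\begin{equation}\label{decide}
\min\{\|P_Fz\|,\|P_Gz\|\}<2^{-i-1}\e\quad\text{for some }z\in\cZ_i .
\end{equation}
Let $I_i$ be the union of the supports of the vectors in $\cZ_i$, and let $\delta=\e^2/12$. For positive $f\in B_{X^*}$ put
\[
H(f)=\{i:\ f(|z|)\ge\delta\text{ for some }z\in\cZ_i\},
\]
and define $\nu(x)=\sup_f\sum_{i\in H(f)}f(P_{I_i}|x|)$, the supremum being over all such $f$.

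\begin{claim}\label{spread}
For every choice of $z_i\in\cZ_i$, $i\in\N$, there is a normalized $x\in\lin\{z_i:i\in\N\}$ with $\nu(x)\le2\delta$.
\end{claim}

Proof of Claim \ref{spread}. By tightness no block sequence is equivalent to the basis of $\ell_1$ or of $c_0$. In particular each $H(f)$ is finite. The family $\mathcal H$ of all subsets of the sets $H(f)$ is closed in $2^\N$, because $B_{X^*}$ is weak$^*$ compact and each $\cZ_i$ is finite. Let $\Phi$ consist of the real sequences $\phi$ such that
\[
\phi_i\in2^{-i}\delta\,\mathbb Z,\qquad\supp\phi\in\mathcal H,\qquad
\Big|\sum\phi_ic_i\Big|\le\Big\|\sum c_iz_i\Big\|\ \text{ for all real }c\in c_{00}.
\]
This set is countable and compact in the product topology. Evaluation at its points is a contraction from the real span of $(z_i)$ into $C(\Phi)$. Every subspace of $C(\Phi)$ contains $c_0$ \cite{PS}, so this contraction is not bounded below. Choose a normalized real combination $x=\sum c_iz_i$ with $|\sum\phi_ic_i|\le\delta$ for all $\phi\in\Phi$.

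Given $f$, round each $f(|z_i|)$, $i\in H(f)$, down to a multiple of $2^{-i}\delta$ and give it the sign of $c_i$. With zeros elsewhere, this defines an element of $\Phi$. Since $|c_i|\le1$, we get $\sum_{i\in H(f)}|c_i|f(|z_i|)\le2\delta$. The claim is proved.

By compactness of $\prod_i\cZ_i$ there are $N$ and a finite set $\cY$ of normalized vectors of $E_0$, supported in $\bigcup_{i\le N}I_i$ and with $\nu\le2\delta$, such that $\cY$ meets $\lin\{z_1,\dots,z_N\}$ for every choice of $z_i\in\cZ_i$. Put $\cZ=\bigcup_{i\le N}\cZ_i$. Take two families $(t_x)_{x\in\cY}$ and $(t'_w)_{w\in\cZ}$ in $E_0$, each satisfying \eqref{ell1}, the first supported after $I_N$ and the second after the first. Define
\[
Y=\lin\{x+\tfrac\e2t_x:\ x\in\cY\},\qquad Z=\lin\{w+\tfrac\e2t'_w:\ w\in\cZ\}.
\]

Let $y\in B_Y$ and $z\in B_Z$. By \eqref{ell1}, the coefficients of each of them in the spanning vectors have $\ell_1$-norm at most $4/\e$. The vector $|y|\wedge|z|$ is supported in $\bigcup_{i\le N}I_i$. Given a positive $f\in B_{X^*}$, bound this vector by $|y|$ on $I_i$ if $i\in H(f)$, and by $|z|$ otherwise. Then
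\[
f(|y|\wedge|z|)\le\frac4\e\cdot2\delta+\frac4\e\cdot\delta=\e ,
\]
which proves (L1).

Now take a partition $F\cup G$. If $\|P_Gw\|<\e/2$ for some $w\in\cZ$, then $w+\frac\e2t'_w$ witnesses (L2). Otherwise \eqref{decide} gives $z_i\in\cZ_i$ with $\|P_Fz_i\|<2^{-i-1}\e$ for all $i\le N$. Some $x\in\cY$ lies in their span. Then $\|P_Fx\|<\e/2$, and $x+\frac\e2t_x$ witnesses (L2).
\end{proof}

We can now state the main result and its local version.

\begin{theorem}\label{main}
Every Banach space $X$ with an unconditional basis has a subspace $W$ and a bounded projection $P:W\to W$ which is not of the form $D+S$.
\end{theorem}

\begin{theorem}\label{local}
Let $X$ have a tight by support basis and let $E$ be a subspace of $X$ containing $\ell_1^n$'s uniformly. Then $W$ in Theorem \ref{main} can be chosen inside $E$.
\end{theorem}

Theorem \ref{local} applies to every subspace of $X_U$, by \cite[Lemma 1]{G1}. It also applies to every subspace of the strongly asymptotically $\ell_1$ and $\ell_\infty$ tight by support spaces of \cite{FR2}. Theorem \ref{main} answers the question of \cite{MP}.

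\begin{corollary}
No Banach space with an unconditional basis has the hereditary ``diagonal + strictly singular'' property.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{local}]
Every finite-codimensional subspace of $E$ contains $\ell_1^n$'s uniformly, and so almost isometrically by James' blocking argument. Choose $0=r_0<r_1<\dots$ and spaces $E_n\subset E$, $\frac32$-isomorphic to $\ell_1^n$ and supported after $r_{n-1}$, with $\|(I-P_{[1,r_n]})|_{E_n}\|\le4^{-n-1}$. The linear span $E_0$ of the spaces $P_{[1,r_n]}E_n$ satisfies the hypothesis of Proposition \ref{notype}. By Lemma \ref{linked} there is a projection $P$ on a subspace $W\subset\overline{E_0}$ which is not of the form $D+S$.

Undoing the truncations defines an isomorphic embedding $U:\overline{E_0}\to E$ with $U-I$ compact. The projection $P'=UPU^{-1}$ acts on $U(W)\subset E$. For every diagonal $D$, the operator $(P'-D)U$ differs on $W$ from $P-D$ by a compact operator. Hence $P'$ is not of the form $D+S$.
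\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the basis is tight by support, apply Theorem \ref{local} when $X$ contains $\ell_1^n$'s uniformly, and Proposition \ref{type} with Lemma \ref{linked} when it does not.

Otherwise there are a partition $F\cup G$, subspaces $X_1\subset P_FX$, $X_2\subset P_GX$ and an onto isomorphism $J:X_1\to X_2$. Put $V=P_F-P_G$ and $Y=\{x+Jx:x\in X_1\}$. Then $W=X_1\oplus X_2=Y\oplus V(Y)$. Let $P$ be the projection onto $Y$ along $V(Y)$, and suppose that $P=D|_W+S$ with $S$ strictly singular. Since $VDV=D$, we have $y=(P-VPV)y=(S-VSV)y$ for all $y\in Y$, which is impossible.
\end{proof}

\section{BLOCK SUBSPACE CASE}

In this section we show that Theorem \ref{main} cannot be localized to an arbitrary subspace. We first define a space $E$ and list the estimates it satisfies. We then embed $E$ as a block subspace in a space $X$ with many more diagonal operators.

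The space $E$ is the $2$-convexification of an unconditional space of Gowers--Maurey type \cite{S,GM1,G1}. Its special sequences follow the coding of \cite{MR,GM1}, and Facts \ref{averages}--\ref{special} adapt standard estimates (cf.\ \cite{AT}). The additional feature is that the coding records labels, each of which proposes entries for a diagonal operator.

\

Put $n_0=2$ and, for $j\ge1$,
\[
m_j=n_{j-1}^2,\qquad L_j=n_{j-1}^{m_j},\qquad n_j=m_j^2L_j .
\]
For each $l$ fix a finite $2^{-l}$-net $\Lambda_l\ni0$ in the closed unit ball of the scalars. A \emph{label} is a pair $\lambda=(p,q)\in c_{00}\times c_{00}$ with $p(l)\in2^{-l}\mathbb Z\cap[0,l]$ and $q(l)\in\Lambda_l$ for all $l$. There are countably many labels, and only finitely many restrictions $\lambda|_l$ of labels to $[1,l]$.

Fix an injection $\sigma$ which assigns an even integer greater than $j$ to each sequence $(j,g_1,\lambda_1,\dots,g_k,\lambda_k)$, where $k\ge0$, $j$ is odd, the $g_i\in c_{00}$ have rational coordinates and the $\lambda_i$ are labels.

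Let $K\subset c_{00}$ be the smallest set which contains $0$ and the unit vectors, and contains
\begin{equation}\label{rep}
f=m_j^{-1}P_A(g_1+\dots+g_r)
\end{equation}
whenever $A\subset\N$, $r\le n_j$, $g_1<\dots<g_r$ are non-zero elements of $K$, and either
\begin{enumerate}
\item[(a)] $j$ is even, or
\item[(b)] $j$ is odd and there are labels $\lambda_k$ such that $(g_k,\lambda_k)_{k\le r}$ is \emph{$j$-special}, that is, each $g_k$ has index $\sigma(j,g_1,\lambda_1,\dots,g_{k-1},\lambda_{k-1})$.
\end{enumerate}
Here $f$ is said to \emph{have index $j$} if it has a representation \eqref{rep}; it may have several indices. The set $K$ is closed under restrictions, and its elements take values in $[0,1]$.

For a non-negative $f\in c_{00}$ put $\|x\|_f^2=\sum_lf(l)|x(l)|^2$. Let $E$ be the completion of $c_{00}$ under the norm $\|x\|=\sup_{f\in K}\|x\|_f$. The unit vectors form a normalized $1$-unconditional basis of $E$. We also use the equivalent norms
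\[
\|x\|_{(N)}=\sup\{\|x\|_{f_1+\dots+f_r}:\ r\le N,\ f_1<\dots<f_r\text{ in }K\}.
\]
If $x_1<\dots<x_n$ have norm at most $1$, then
\begin{equation}\label{upper}
\Big\|\sum x_i\Big\|^2\le n\quad\text{and}\quad\Big\|\sum x_i\Big\|_{(N)}^2\le n+N ,
\end{equation}
because at most $n+N$ pairs $(x_i,f_k)$ have intersecting supports.

\begin{fact}\label{averages}
The space $E$ is reflexive. For $N\in\N$ and $0<c<1$, every block sequence has normalized successive blocks $x_1,\dots,x_N$ with $\|\sum x_i\|^2>cN$.
\end{fact}

\begin{proof}
For even $j$ and $r\le n_j$, the sum of $r$ normalized successive vectors has squared norm at least $r/m_j$. Together with \eqref{upper}, this excludes block sequences equivalent to the bases of $c_0$ and $\ell_1$, so $E$ is reflexive. If the second assertion fails, then by induction any $N^s$ normalized successive blocks have a sum of squared norm at most $(cN)^s$. Taking $s=m_j$, with $j$ even and $n_{j-1}\ge N$, we get $1/m_j\le c^{m_j}$. This is false for large $j$.
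\end{proof}

A \emph{tree} of a non-zero $f\in K$ is a family $(f_t)$ obtained as follows. The root is $f$, and unit vectors are terminal nodes. At any other node we choose a representation \eqref{rep}, together with its labels in case (b), and take the non-zero $P_Ag_k$ as successors. The index of the node is that of the chosen representation. The tree is finite, since coordinates at least double at each step. Let $\theta_t$ be the product of the factors $m_i^{-1}$ over the strict predecessors of $t$.

Given $j$, stop each branch at its first node which is terminal, has index at least $j$, or has depth $m_j$. There are at most $L_j$ stopping nodes, the corresponding $f_t$ are successive, and $f=\sum\theta_tf_t$. Let $\cN_j(f)$ be the set of stopping nodes of index exactly $j$, and put
\[
f^{(j)}=f-\sum_{t\in\cN_j(f)}\theta_tf_t\ \ge0 .
\]

\begin{fact}\label{stop}
Let $z_1<\dots<z_{n_j}$ satisfy $\|z_k\|^2\le C$, and suppose that $\|\sum z_k\|_g^2\le2C$ for every $g\in K$ of index greater than $j$. Then $z=\sqrt{m_j/n_j}\sum z_k$ satisfies $\|z\|^2_{f^{(j)}}\le4C/m_j$ for every $f\in K$ and every tree of $f$.
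\end{fact}

\begin{proof}
The stopping nodes which are terminal or have index greater than $j$ contribute at most $2CL_jm_j/n_j=2C/m_j$. The remaining stopping nodes outside $\cN_j(f)$ have $\theta_t\le2^{-m_j}\le m_j^{-2}$. By \eqref{upper} they contribute at most $m_j^{-2}(m_j/n_j)\,C(n_j+L_j)\le2C/m_j$.
\end{proof}

We call $y\in c_{00}$ \emph{$(C,j)$-exact} if $\|y\|^2\le C$ and $\|y\|_f^2\le C/m_{\min\{i,j\}}$ whenever $f\in K$ has index $i\ne j$.

\begin{fact}\label{exact}
Let $(x_n)$ be a block sequence with $\limsup_n\|x_n\|_{(N)}^2<C$ for all $N$. For every $j$ there are sets $F\subset\N$, with $\#F=n_j$ and $\min F$ arbitrarily large, such that $\sqrt{m_j/n_j}\sum_{n\in F}x_n$ is $(5C,j)$-exact.
\end{fact}

\begin{proof}
Choose alternately integers $j=i_1<i_2<\dots$ and terms $z_1<\dots<z_{n_j}$ of $(x_n)$, as far out as required, such that
\[
\|z_k\|^2_{(n_{i_k}^2)}\le C,\qquad\|z_k\|_{\ell_2}^2\le Cm_{i_{k+1}}/n_j .
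\]
Let $g$ have index $i>j$. Then $\|z_k\|_g^2\le C/n_j$ both when $i\le i_k$ and when $i\ge i_{k+1}$. At most one $k$ is left, so $\|\sum z_k\|_g^2\le2C$. For $z=\sqrt{m_j/n_j}\sum z_k$ this gives $\|z\|_g^2\le2Cm_j/n_j\le5C/m_j$, and it allows us to use Fact \ref{stop}.

For any tree of $f\in K$, the function $m_j\sum_{t\in\cN_j(f)}f_t$ is a sum of at most $n_j^2$ successive elements of $K$. Hence $\sum_{t\in\cN_j(f)}\|z\|^2_{f_t}\le C$, and
\[
\|z\|_f^2\le C\max_{t\in\cN_j(f)}\theta_t+4C/m_j\le5C .
\]
If $f$ has index $i<j$, use that representation at the root. Then $\theta_t\le1/m_i$ for $t\in\cN_j(f)$, so $\|z\|_f^2\le5C/m_i$.
\end{proof}

From now on one tree is fixed for each non-zero $f\in K$. For odd $j$ let $\cL_j(f)$ be the set of all labels in the special sequences chosen at the nodes of $\cN_j(f)$, and let $\cL_j(0)=\emptyset$. Thus $\#\cL_j(f)\le n_j^2$.

\begin{fact}\label{special}
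Let $(b_k,\lambda_k)_{k\le n_j}$ be $j$-special and put $j_k=\sigma(j,b_1,\lambda_1,\dots,b_{k-1},\lambda_{k-1})$. Let $y_1<\dots<y_{n_j}$, where $y_k$ is $(C,j_k)$-exact, and let $y=\sqrt{m_j/n_j}\sum y_k$. For every $f\in K$ there is $h\ge0$ such that
\[
f\le m_j^{-1}\sum_{k:\ \lambda_k\in\cL_j(f)}b_k+h,\qquad\|y\|_h^2\le6C/m_j .
\]
\end{fact}

\begin{proof}
The $j_k$ are distinct and greater than $j$. If $g$ has index $i>j$ and $i\ne j_k$, then $\|y_k\|_g^2\le C/m_{j+1}=C/n_j^2$. Hence Fact \ref{stop} applies to $(y_k)$.

Let $t\in\cN_j(f)$. Write $f_t=m_j^{-1}P_A\sum_{s\le r}g_s$, where $(g_s,\mu_s)_{s\le r}$ is the chosen $j$-special sequence, and let $i_s$ be the index that $\sigma$ prescribes for $g_s$. We have $i_1=j_1$. Let $s_0$ be the largest $s$ with $i_s=j_s$. By injectivity of $\sigma$, $(g_s,\mu_s)=(b_s,\lambda_s)$ for $s<s_0$, and $i_s=j_k$ is possible only for $s=k\le s_0$. So $h_t=m_j^{-1}P_A\sum_{s\ge s_0}g_s$ satisfies
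\[
\|y\|_{h_t}^2\le n_j^{-1}\big(C+n_j^2\cdot C/n_j^2\big)=2C/n_j .
\]
Moreover $f_t-h_t=m_j^{-1}P_A\sum_{s<s_0}b_s$, and $\lambda_s\in\cL_j(f)$ for $s<s_0$. The $f_t$ have disjoint supports and there are at most $L_j$ of them. Thus $h=f^{(j)}+\sum_{t\in\cN_j(f)}\theta_th_t$ is as required.
\end{proof}

The next fact is needed only for the comparison with Theorem \ref{local}. It uses the interlacing idea of \cite{KL}.

\begin{fact}\label{infty}
The space $E$ contains $\ell_\infty^r$'s, and hence $\ell_1^n$'s, uniformly.
\end{fact}

\begin{proof}
Take even $j_1<\dots<j_r$. Choose disjoint sets $A_s\subset\N$ with $\#A_s=n_{j_s}$ and an increasing map $\tau$ from $A=\bigcup_s A_s$ to $[0,1]$ such that $\tau(A_s)$ is an arithmetic progression with step $1/n_{j_s}$. The vectors $z_s=\sqrt{m_{j_s}/n_{j_s}}\,1_{A_s}$ have norm at least $1$.

Fix $f\in K$ and let $J_t$ be the convex hull of $\tau(A\cap\supp f_t)$. For $t\in\cN_{j_s}(f)$ we have $f_t\le1/m_{j_s}$, so $\|z_s\|_{f_t}^2\le|J_t|+1/n_{j_s}$. By Fact \ref{stop},
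\[
\|z_s\|_f^2\le5/m_{j_s}+\sum_{t\in\cN_{j_s}(f)}\theta_t|J_t| .
\]
Incomparable nodes have disjoint intervals $J_t$, and $\theta_t$ at least halves at each step along a branch. So the sum of $\theta_t|J_t|$ over all nodes is at most $2$, and $\|\sum_s z_s\|^2\le3$.
\end{proof}

We are ready for the main result of this section.

\begin{theorem}\label{example}
There is a reflexive space $X$ with an unconditional basis which contains $E$ as a block subspace, such that for every subspace $W\subset E$ every operator $T:W\to E$ is of the form $D|_W+S$, with $D$ diagonal on $X$ and $S:W\to X$ strictly singular.
\end{theorem}

By Fact \ref{infty} we obtain the following.

\begin{corollary}
Theorem \ref{local} is false if ``tight by support'' is replaced by ``unconditional'', even for reflexive spaces.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{example}]
We first build a space $X_0$ with all the required properties except reflexivity. For $f\in K$ and $l\in\N$ define the \emph{state}
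\[
\omega_l(f)=\big(\{\lambda|_l:\ \lambda\in\cL_j(f)\}\big)_{j\le l,\ j\text{ odd}} .
\]
The set $\Omega_l=\{\omega_l(f):f\in K,\ f(l)>0\}$ is finite and non-empty. Let $X_0$ be the completion of the finitely supported functions on $\{(l,\omega):l\in\N,\ \omega\in\Omega_l\}$ under the norm
\[
\|x\|_{X_0}^2=\sup_{f\in K}\sum_{l\in\supp f}f(l)\,|x(l,\omega_l(f))|^2 .
\]
The unit vectors, ordered lexicographically, form a $1$-unconditional basis. The functions that do not depend on $\omega$ form a block subspace isometric to $E$, which we identify with $E$.

\

Fix $W$ and $T$. We may assume that $W_0=\{w\in W:w,Tw\in c_{00}\}$ is dense in $W$. Indeed, take a biorthogonal system $(w_n,w_n^*)$ in $W$ with dense span, and approximate $w_n$ and $Tw_n$ very closely by finitely supported vectors $w_n'$ and $t_n$. This gives nuclear operators $K_1,K_2:W\to E$ of small norm with $(I+K_1)w_n=w'_n$ and $(T+K_2)w_n=t_n$. It suffices to treat $(T+K_2)(I+K_1)^{-1}$ on $(I+K_1)W$. After scaling we also assume $\|T\|\le1/2$.

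For $w\in W$ and $a\in K$ put
\[
\widehat w=(|w|^2+|Tw|^2)^{1/2},\qquad R(w)=(|Tw|-|w|)_+,\qquad\rho(a)=\sup_{w\in B_W}\|R(w)\|_a^2 .
\]
A sequence of non-zero vectors of $W_0$ is a \emph{$T$-block sequence} if $\widehat w_1<\widehat w_2<\dots$. The finite rank map $w\mapsto(P_{[1,r]}w,P_{[1,r]}Tw)$ has the same range on $W_0$ as on $W$, so it has a linear right inverse with values in $W_0$. By a gliding hump argument, every seminormalized weakly null sequence in $W$ therefore has a subsequence which is an arbitrarily small perturbation of a $T$-block sequence. Consequently, an operator on $W$ is strictly singular provided that it is not bounded below on the span of any $T$-block sequence.

We shall use the following construction twice. Let $(w_n)$ be a $T$-block sequence, let $0\ne a_n\in K$ be supported in $\supp\widehat w_n$, and let $j$ be odd. For $k=1,\dots,n_j$ in turn, put $j_k=\sigma(j,b_1,\lambda_1,\dots,b_{k-1},\lambda_{k-1})$, choose a set $F_k>F_{k-1}$ of size $n_{j_k}$, define
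\begin{equation}\label{yk}
y_k=\sqrt{m_{j_k}/n_{j_k}}\sum_{n\in F_k}w_n,\qquad b_k=m_{j_k}^{-1}\sum_{n\in F_k}a_n,
\end{equation}
and choose a label $\lambda_k$. Then $(b_k,\lambda_k)_k$ is $j$-special. Put
\begin{equation}\label{y}
y=\sqrt{m_j/n_j}\sum_ky_k,\qquad b=m_j^{-1}\sum_kb_k\in K .
\end{equation}
Note that $\|y\|_b^2$ is a convex combination of the numbers $\|w_n\|_{a_n}^2$, and $\|Ty\|_b^2$ is a convex combination of the numbers $\|Tw_n\|_{a_n}^2$.

\begin{claim}\label{dominated}
If $(w_n)\subset W$ is weakly null and $\sup_N\limsup_n\|w_n\|_{(N)}<\infty$, then $\|R(w_n)\|\to0$.
\end{claim}

Proof of Claim \ref{dominated}. Suppose not. As $R$ is Lipschitz, we may assume that $(w_n)$ is a $T$-block sequence with $\|R(w_n)\|>\e>0$ for all $n$. Choose $a_n\in K$, supported where $|Tw_n|>|w_n|$, with $\|Tw_n\|_{a_n}\ge\e$. Carry out \eqref{yk}--\eqref{y} with arbitrary labels. By Fact \ref{exact} we can make each $y_k$ $(C,j_k)$-exact, with $C$ independent of $j$. We have $\|y\|\ge2\|Ty\|_b\ge2\e$ and $\|y\|_b\le\|Ty\|_b\le\|y\|/2$. Fact \ref{special} gives
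\[
\|y\|^2\le\|y\|_b^2+6C/m_j\le\|y\|^2/4+6C/m_j,
\]
which is a contradiction for large $j$.

\

The next claim finds elements of $K$ which see a prescribed subspace, and on whose supports $|Tw|\le|w|$ holds approximately for \emph{all} $w\in W$. Its first step is a variant of the blocking technique of \cite{JZ}.

\begin{claim}\label{good}
In the span of any $T$-block sequence $(v_s)$ there is a $T$-block sequence $(w_n)$, together with $a_n\in K$ supported in $\supp w_n$, such that
\[
\|w_n\|_{a_n}^2\ge\tfrac12,\qquad\limsup_n\|\widehat w_n\|_{(N)}^2\le\tfrac54\ \text{ for all }N,\qquad\rho(a_n)\to0 .
\]
\end{claim}

Proof of Claim \ref{good}. Call $r$ an \emph{$\eta$-cut} of $w\in B_W$ if some $w'\in W$ satisfies
\[
\|w'-P_{[1,r]}w\|+\|Tw'-P_{[1,r]}Tw\|<\eta .
\]
For fixed $r$ and $\eta$ this is a weakly open condition on $w$. For fixed $w$ and $\eta$ it holds for all large $r$, with $w'=w$. Since $B_W$ is weakly compact, there are arbitrarily far finite intervals containing an $\eta$-cut of every $w\in B_W$. Passing to a subsequence of $(v_s)$, we find intervals
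\[
J'_s<\supp\widehat v_s<J''_s<J'_{s+1}
\]
such that both $J_s'$ and $J_s''$ contain a $2^{-s}$-cut of every $w\in B_W$.

At stage $n$ we use only those $v_s$ with $s\ge n$ that come after all the ones used earlier. Fact \ref{averages} gives $f\in K$ and $n^2$ normalized successive blocks of them whose sum $x$ satisfies $\|x\|_f^2>n^2-n/2$. Divide the blocks into $n$ consecutive groups of $n$. Let $z_i$ be $n^{-1/2}$ times the sum of the $i$-th group, and let $f_i$ be the restriction of $f$ to $\supp z_i$. As $\|z_i\|\le1$ and $\sum_i\|z_i\|_f^2>n-1/2$, we have $\|z_i\|_{f_i}^2\ge1/2$ for each $i$. By \eqref{upper}, $\|\widehat z_i\|_{(N)}^2\le\frac54(1+N/n)$. Let $(w_n,a_n)$ be a pair $(z_i,f_i)$ with $\rho(f_i)$ minimal. It remains to show that $\rho(a_n)\to0$.

For each $i\le n$ choose $u_i\in B_W$ with $\|R(u_i)\|_{f_i}^2\ge\rho(a_n)/2$. Cut $u_i$ in the interval $J'_s$ just before the first $v_s$ occurring in $z_i$, and in the interval $J''_{s'}$ just after the last one. This gives successive intervals $I_i\supset\supp z_i$ and vectors $u'_i\in W$ with
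\[
\|u'_i-P_{I_i}u_i\|+\|Tu'_i-P_{I_i}Tu_i\|<2^{1-n}.
\]
Put $u^{(n)}=n^{-1/2}\sum_iu'_i$. By \eqref{upper} and reflexivity, $(u^{(n)})$ is weakly null and $\limsup_n\|u^{(n)}\|_{(N)}\le1$ for all $N$. Furthermore
\[
\|R(u^{(n)})\|\ge\Big\|n^{-1/2}\sum_iP_{I_i}R(u_i)\Big\|_f-\sqrt n\,2^{1-n}\ge\sqrt{\rho(a_n)/2}-\sqrt n\,2^{1-n}.
\]
Claim \ref{dominated} now gives $\rho(a_n)\to0$.

\begin{claim}\label{entries}
For every $\delta>0$ there is $\e>0$ with the following property. If $a\in K$, $\rho(a)\le\e$ and $x\in B_W$, then there is a scalar sequence $d$ with $|d|\le1$ such that
\[
\sum_la(l)\,|x(l)|\,|Tw(l)-d(l)w(l)|\le\delta\|w\|\quad\text{for all }w\in W .
\]
\end{claim}

Proof of Claim \ref{entries}. For scalars $\xi,\zeta$ let $\kappa(\xi,\zeta)$ be the point of the closed unit ball nearest to $\zeta/\xi$, with $\kappa(0,\zeta)=0$. Consider the following functions of four scalars $(\xi,\zeta,\xi',\zeta')$:
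\[
\Theta=|\xi|\,|\zeta'-\kappa(\xi,\zeta)\xi'|,\qquad
\Psi_{\alpha,\beta}=\big(|\alpha\zeta+\beta\zeta'|-|\alpha\xi+\beta\xi'|\big)_+^2\quad(|\alpha|+|\beta|\le1).
\]
They are continuous and positively homogeneous of degree $2$. If all $\Psi_{\alpha,\beta}$ vanish at a point, then $(\zeta,\zeta')$ is a multiple of $(\xi,\xi')$ by a scalar of modulus at most $1$, so $\Theta$ vanishes there too. By compactness of the Euclidean sphere there are a constant $C$ and a finite set $Q$ of pairs $(\alpha,\beta)$ such that
\[
\Theta\le\tfrac\delta3\big(|\xi|^2+|\zeta|^2+|\xi'|^2+|\zeta'|^2\big)+C\sum_{(\alpha,\beta)\in Q}\Psi_{\alpha,\beta}.
\]
Put $d(l)=\kappa(x(l),Tx(l))$. For $w\in B_W$ apply this inequality at the points $(x(l),Tx(l),w(l),Tw(l))$ and sum with weights $a(l)$. Since $\alpha x+\beta w\in B_W$, the sum is at most $\frac56\delta+C\,\#Q\,\rho(a)$. This proves the claim.

\

We now define the diagonal operator. At each coordinate it follows the most confident label that has not yet made a large error. The rule is modelled on prediction with expert advice \cite{CL}.

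Put $\pi_j=2^{-j}n_j^{-2}$. Given $f\in K$ and $l\in\N$, consider the pairs $(j,\lambda|_l)$ with $j\le l$ odd and $\lambda=(p,q)\in\cL_j(f)$. Call such a pair \emph{admissible} if
\begin{equation}\label{adm}
\sum_{i\le l}p(i)\,|Tw(i)-q(i)w(i)|\le\|w\|\quad\text{for all }w\in W .
\end{equation}
Select an admissible pair maximizing $\pi_jp(l)$, breaking ties by a fixed enumeration, and put $d_f(l)=q(l)$. If there is no admissible pair, put $d_f(l)=0$. The number $d_f(l)$ depends only on $l$ and $\omega_l(f)$. So there is a diagonal operator $D$ on $X_0$, of norm at most $1$, whose entry at $(l,\omega_l(f))$ is $d_f(l)$. For $w\in W$ we have
\begin{equation}\label{TD}
\|(T-D)w\|_{X_0}=\sup_{f\in K}\|Tw-d_fw\|_f .
\end{equation}

\begin{claim}\label{expert}
Suppose that $\lambda=(p,q)\in\cL_j(f)$ satisfies \eqref{adm} for all $l$, and that $p$ is supported in $[j,\infty)$. Then
\[
\sum_lp(l)\,|Tw(l)-d_f(l)w(l)|\le\|w\|/\pi_j\quad\text{for all }w\in W .
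\]
\end{claim}

Proof of Claim \ref{expert}. At each $l\in\supp p$ the pair $(j,\lambda|_l)$ is admissible. So some pair $(j',\lambda'|_l)$ is selected, where $\lambda'=(p',q')\in\cL_{j'}(f)$, $d_f(l)=q'(l)$ and $\pi_jp(l)\le\pi_{j'}p'(l)$. Group the points $l$ according to $(j',\lambda')$. Admissibility at the largest point of a group shows that the group contributes at most $\pi_{j'}\|w\|/\pi_j$. Finally, $\sum_{j'}\pi_{j'}\#\cL_{j'}(f)\le1$.

\begin{claim}\label{final}
For every odd $j$, the span of any $T$-block sequence contains a vector $y$ with $\|y\|^2\ge1/18$ and $\|(T-D)y\|_{X_0}^2\le18/m_j$.
\end{claim}

Proof of Claim \ref{final}. Take $(w_n)$ and $(a_n)$ from Claim \ref{good} and divide each $w_n$ by $3$. Then $\|w_n\|_{a_n}^2\ge1/18$ and $\limsup_n\|\widehat w_n\|_{(N)}^2<1/5$ for all $N$. Put $M=m_j/\pi_j$. Let $\e\le m_j^{-2}$ be given by Claim \ref{entries} for $\delta=1/(2M)$. Fix $l_0\ge M$ with $\sum_{l\ge l_0}l2^{-l}\le1/2$.

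We carry out \eqref{yk}--\eqref{y}. Using Fact \ref{exact} for $(\widehat w_n)$ and $\rho(a_n)\to0$, choose $F_k$ so that $\widehat y_k$ is $(1,j_k)$-exact and supported after $l_0$, and
\[
\rho(b_k)\le\sum_{n\in F_k}\rho(a_n)\le\e .
\]
In particular $\|y_k\|\le1$. Let $d$ be given by Claim \ref{entries} for $a=b_k$ and $x=y_k$. For $l\in\supp b_k$ let $p_k(l)$ be $Mb_k(l)|y_k(l)|$ rounded down to a multiple of $2^{-l}$, and let $q_k(l)\in\Lambda_l$ be within $2^{-l}$ of $d(l)$. Elsewhere let both be zero. Then $\lambda_k=(p_k,q_k)$ is a label. It satisfies \eqref{adm} for all $l$, because
\[
\sum_lp_k(l)\,|Tw(l)-q_k(l)w(l)|\le M\delta\|w\|+\sum_{l\ge l_0}l2^{-l}\|w\|\le\|w\| .
\]
This completes the construction, and $\|y\|^2\ge\|y\|_b^2\ge1/18$.

Fix $f\in K$ and put $r_k=Ty_k-d_fy_k$, so that $\|r_k\|\le3/2$. Suppose that $\lambda_k\in\cL_j(f)$. By Claim \ref{expert},
\[
M\sum_lb_k(l)|y_k(l)||r_k(l)|\le\frac1{\pi_j}+\frac32\sum_{l\ge l_0}2^{-l}\le\frac2{\pi_j}.
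\]
Since $|r_k|\le2|y_k|+R(y_k)$, the Cauchy--Schwarz inequality gives
\[
\|r_k\|_{b_k}^2\le\frac4{M\pi_j}+\|R(y_k)\|_{b_k}\|r_k\|_{b_k}\le\frac4{m_j}+\frac32\sqrt\e\le\frac6{m_j}.
\]
Apply Fact \ref{special} to $(\widehat y_k)$, with $C=1$. As $|Ty-d_fy|^2\le2\widehat y^{\,2}$ and $b_k$ is supported in $\supp\widehat y_k$, we obtain
\[
\|Ty-d_fy\|_f^2\le\frac1{n_j}\sum_{k:\ \lambda_k\in\cL_j(f)}\|r_k\|_{b_k}^2+2\|\widehat y\|_h^2\le\frac{18}{m_j}.
\]
By \eqref{TD} the claim follows.

\

Claim \ref{final} shows that $T-D:W\to X_0$ is strictly singular. It remains to make the ambient space reflexive. Let
\[
\|x\|_{X_1}=\Big\|\Big(\max_{\omega\in\Omega_l}|x(l,\omega)|\Big)_l\Big\|_E .
\]
The corresponding space $X_1$ is an $E$-sum of finite-dimensional spaces, so it is reflexive. We have $\|x\|_{X_0}\le\|x\|_{X_1}$, with equality on $E$. Let $\gamma_n$ be the gauge of $2^nB_{X_1}+2^{-n}B_{X_0}$, and let $X$ be the space of those $x\in X_0$ for which $\|x\|_X^2=\sum_{n\ge1}\gamma_n(x)^2$ is finite. Since $B_{X_1}$ is weakly compact in $X_0$, the space $X$ is reflexive \cite[Lemma 1]{DFJP}. It is a lattice of sequences, so the unit vectors form an unconditional basis of $X$ and $D$ is bounded on $X$. Moreover
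\[
\|x\|_{X_0}\le3\|x\|_X,\qquad\|x\|_X^2\le\sum_{n\ge1}\min\{4^{-n}\|x\|_{X_1}^2,\,4^n\|x\|_{X_0}^2\}.
\]
Thus the norm of $X$ is equivalent on $E$ to the original one, and $E$ is a block subspace of $X$. Since $\|(T-D)y\|_{X_1}\le\frac32\|y\|$, the vectors of Claim \ref{final} satisfy $\|(T-D)y\|_X/\|y\|\to0$ as $j\to\infty$. Hence $T-D:W\to X$ is strictly singular.
\end{proof}

The basis of $E$ is itself tight by support. Otherwise the last paragraph of the proof of Theorem \ref{main}, applied in $X$, would contradict Theorem \ref{example}. So it is the tightness of the ambient space that matters in Theorem \ref{local}. We do not know whether the other hypothesis of that theorem, that $E$ contains $\ell_1^n$'s uniformly, can be removed.

\end{document}
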